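# An infinite-order glass singularity in short-ranged attractive colloids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard spheres with a narrow attractive well of logarithmic shape, using wave-vector dependent mode-coupling theory in its short-range limit. We prove that, as the ratio $N$ of the outer to the inner range of the well grows, the liquid-glass transition converges to a singularity of infinite order, $A_\infty$. At a distance $\epsilon$ on the liquid side, the limiting equations have a unique self-similar solution. Its mean squared displacement is an exact power law, with exponent $x$ of order $\sqrt\epsilon$. Its density correlators decay logarithmically, by an amount that stays finite as $\epsilon\to0$. For finite wells, the subdiffusion lasts up to times $N^{2/x+o(1)}$.

---

Colloids with a hard core and a narrow attractive well can arrest by caging, on a length set by the diameter $\sigma$, or by bonding, on a length set by the range $\Delta$. Mode-coupling theory (MCT) predicted that the competition between these lengths produces higher-order glass singularities [1–3]. They belong to the series $A_l$, modeled on an $l$-fold root of a polynomial. For the square well, an $A_4$ point lies on the boundary of the liquid. Sciortino, Tartaglia and Zaccarelli [4] located it in a simulation. Near it they observed the predicted [5,6] logarithmic correlators and subdiffusive mean squared displacement (MSD), over up to four decades in time.

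The same scenario was found for several other well shapes [7]. Later work identified two $A_4$ points in a square-shoulder system [8] and showed that $A_4$ survives in generalized MCT [9]. To our knowledge, no higher order has been reported for a microscopic pair potential. A finite order limits the size of the anomaly. At a distance $\epsilon$ from $A_4$ along a generic path, formal expansions give a logarithmic slope of order $\epsilon^{1/2}$ over a range of $\ln t$ of order $\epsilon^{-1/4}$ [5,10]. Within this window, the correlators and the MSD change only by a relative amount of order $\epsilon^{1/4}$.

In this Letter we remove this limitation by using a well that offers a whole range of bond lengths on an equal footing. We prove that it produces a singularity of infinite order, accessible from the liquid, and we determine the nearby dynamics. That scale invariance can produce a continuously varying subdiffusion exponent is known from particles in log-correlated random potentials [11]. Here there is no quenched disorder. The proofs combine monotone iteration, as used in MCT by Götze and Sjögren [12], with barriers of the kind introduced by Fife and McLeod for bistable fronts [13].

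We consider Brownian spheres at packing fraction $\phi$, with Mayer function $M(\xi)=e^{-v(\sigma+\xi)/k_BT}-1$ outside the core. We work in the limit of low density and strong, narrow attraction introduced by Bergenholtz and Fuchs [2]. There the structure factor is unity and the direct correlation function is the Mayer function. Averaging over oscillations of period $2\pi/\sigma$ removes the cross term of the vertex. It also replaces $c_k^2$ by $8\pi^2\sigma^2|\hat M(k)|^2/k^2$, where $\hat M(k)=\int_0^\infty M(\xi)e^{ik\xi}d\xi$. With unit short-time diffusivity, the MCT equations [6] for the correlators and the MSD become

$$q^{-2}\dot\Phi_q(t)+\Phi_q(t)+\int_0^t m_q(t-s)\dot\Phi_q(s)\,ds=0,\qquad \Phi_q(0)=1, \tag{1}$$

$$m_q(t)=\frac1{q^2}\int_0^\infty dk\,k\,w(k)\,\Phi_k(t)\langle\Phi_p(t)\rangle,\qquad w(k)=\frac{8\phi}{\pi\sigma}k|\hat M(k)|^2, \tag{2}$$

$$\delta r^2(t)+\int_0^t m^{(0)}(t-s)\,\delta r^2(s)\,ds=6t,\qquad m^{(0)}=\lim_{q\to0}q^2m_q. \tag{3}$$

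Here $p^2=q^2+k^2-2qk\mu$ and $\langle\cdot\rangle=\frac32\int_{-1}^1d\mu\,\mu^2(\cdot)$. We take Eqs. (1)–(3) as the definition of the model.

We choose

$$M(\xi)=K\int_0^\xi\sqrt{\Delta/\xi'}\,e^{-\xi'/\Delta}\,\frac{\xi-\xi'}{\delta^2}\,e^{-(\xi-\xi')/\delta}\,d\xi'. \tag{4}$$

This well is bounded and continuous. For $\delta\ll\xi\ll\Delta$ it has the form $v\simeq\frac12k_BT\ln\xi+\text{const}$. With $\delta=1$ and $N=\Delta/\delta\ge1$, it gives

$$w(k)=\Gamma\,\frac{kN}{\sqrt{1+k^2N^2}}\,\frac1{(1+k^2)^2},\qquad \Gamma=8\phi K^2\Delta/\sigma . \tag{5}$$

Thus $w\simeq\Gamma$ for $1/N\ll k\ll1$. We call *scale-free* the equations obtained by setting $w\equiv\Gamma$ and dropping the first terms of Eqs. (1) and (3), which describe the transient. Their kernel is $m_q=\Gamma F[\Phi](q)$, where

$$F[H](u)=u^{-2}\int_0^\infty dk\,k\,H(k)\langle H(p)\rangle ,\qquad p^2=u^2+k^2-2uk\mu. \tag{6}$$

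We write $I[P]=\int_0^\infty uP^2du$ and $J[P]=\int_0^\infty uP\,du$. A *profile* is a nonincreasing function $P:(0,\infty)\to[0,1]$ with $0<I[P]<\infty$. The symbols $c,C$ denote positive constants, and $\asymp$ means equality up to such constants. Our results are the following.

**(I) The singularity.** *For each $0\le x<1$ there is exactly one coupling $\Gamma(x)$ at which the scale-free equations have a solution $\Phi_q(t)=P_x(qt^{x/2})$ with $P_x$ a profile. The profile is unique up to dilation. The function $\Gamma(x)$ decreases continuously and strictly from $\Gamma_c=\Gamma(0)$ to zero, and $1\le\Gamma_c<4$. With $\epsilon=1-\Gamma(x)/\Gamma_c$,*

$$c\sqrt\epsilon\le x\le C\sqrt\epsilon . \tag{7}$$

*The MSD is $\delta r^2=6S(x)t^x/(\Gamma I[P_x])$, where $S(x)=\sin(\pi x)/(\pi x)$.*

For $x=0$ this concerns the equation for the glass form factor, $f/(1-f)=\Gamma F[f]$. At $\Gamma_c$ it has the continuous family of solutions $f(q\ell)$, $\ell>0$, where $f=P_0$. At an $A_l$ point of finite order the solution is isolated, so this is the degenerate case $A_\infty$.

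**(II) Logarithmic decay.** *The function $f$ is twice continuously differentiable, and $h(u)=-uf'(u)>0$. For a suitable dilation of $P_x$,*

$$\sup_u|P_x(u)-f(u)|\le C\epsilon. \tag{8}$$

Choose any reference time $\tau$, and put $\ell=\tau^{x/2}$, $f_q=f(q\ell)$, $h_q=h(q\ell)$ and $\zeta=\frac x2\ln(t/\tau)$. Taylor expansion of $f(q\ell e^\zeta)$ then gives

$$\Phi_q(t)=f_q-h_q\zeta-\tfrac12(q\partial_qh_q)\zeta^2+o(\zeta^2)+O(\epsilon). \tag{9}$$

This is the law tested in Ref. [4], with all amplitudes now determined by $f_q$. The quadratic term vanishes at the maximum of $h$. At fixed accuracy, the linear term describes a range of $\ln t$ of order $\epsilon^{-1/2}$, over which $\Phi_q$ drops by an amount independent of $\epsilon$.

**(III) Finite wells.** *Consider the full Eqs. (1)–(3) with the vertex (5). If $\Gamma>\Gamma_c$, the system is a glass for all large $N$. If $\Gamma=\Gamma(x)<\Gamma_c$, it is a liquid for all $N$. In this case, for any $0<x_-<x<x_+<1$, the MSD and the long-time diffusivity $D$ obey*

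$$\begin{aligned} c\,t^{x_-}&\le\delta r^2(t)\le C\,t^{x_+}\qquad(1\le t\le N^{2/x_+}),\\ c\,N^{2-2/x_-}&\le D\le C\,N^{2-2/x_+},\end{aligned} \tag{10}$$

*with constants independent of $N$. For small $\epsilon$ there is also a nondecreasing length $\ell(t)$, lying between constant multiples of $t^{x_-/2}$ and $t^{x_+/2}$, such that for every $R$*

$$\int_0^R u\,|\Phi_{u/\ell(t)}(t)-f(u)|\,du\le C_R\,\epsilon,\qquad \ell(t)\le(1+C\sqrt\epsilon)\,\ell(t/2). \tag{11}$$

*These statements on $\ell$ hold for $t_*\le t\le N^{2/x_+}$, with $t_*$ independent of $N$. The constants in Eq. (11) depend neither on $N$ nor on $\epsilon$.*

To prove these statements we proceed as follows. First, we collect bounds on the equation of motion and on $F$. Second, we construct the self-similar solutions. Third, we establish a comparison argument that yields (I) and (II). Finally, we restore the transient and the two cutoffs.

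With $\psi=1-\Phi_q$, $a=q^{-2}$ and $n=1+m_q$, Eq. (1) reads

$$\mathcal L\psi\equiv a\dot\psi+\int_{[0,t]}n(t-s)\,d\psi(s)=1. \tag{12}$$

Let $a\ge0$, and let $n\ge0$ be any nonzero, nonincreasing, locally integrable kernel. Let $X_\vartheta$ be the subordinator with drift $a$ whose jumps larger than $t$ occur at rate $n(t)$, infinite jumps being allowed. Its Laplace exponent is $z[a+\hat n(z)]$ [14]. Laplace transformation shows that Eq. (12) is solved by the nondecreasing function $\psi(t)=\int_0^\infty\Pr(X_\vartheta\le t)\,d\vartheta$. It also shows that $\chi=(\mathcal L\chi)*d\psi$ for any test function $\chi$.

This gives a *comparison rule*: $\mathcal L\chi\ge1$ on $(0,T)$ implies $\psi\le\chi$ there, and likewise with both inequalities reversed. In particular, increasing $n$ decreases $\psi$. For $a=0$, multiplying $n$ by a constant divides $\psi$ by it. Moreover,

$$\frac t{a+\int_0^tn}\le\psi(t)\le\frac1{n(t)}\left[1-\Big(1-\frac{n(t)}{n(t/2)}\Big)^2\right]. \tag{13}$$

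The lower bound follows by integrating Eq. (12) and using the monotonicity of $\psi$. For the upper bound, $X_\vartheta\le t$ requires no jump larger than $t$ and at most one in $(t/2,t]$. This event has probability $e^{-\vartheta n(t/2)}\{1+\vartheta[n(t/2)-n(t)]\}$, which we integrate over $\vartheta$.

The functional $F$ preserves order and commutes with dilations. Since $\mu^2\le1$, Newton's shell theorem gives, for $g\ge0$,

$$\int dk\,k\,\langle g(p)\rangle\le3\int\frac{p^2g(p)}{\max(u,p)}\,dp\le3\int p\,g(p)\,dp. \tag{14}$$

For a profile $P$ and $\lambda\ge1$, it follows that

$$u^2F[P]\le2I[P],\qquad 0\le F[P](u/\lambda)-F[P](u)\le4(\lambda^2-1)J[P]\,u^{-2}. \tag{15}$$

The first bound uses $2P(k)P(p)\le P(k)^2+P(p)^2$. The second applies Eq. (14) to $g=P(\cdot/\lambda)-P$. Next, for any $H\ge(P-\eta)_+$ with $\eta\ge0$,

$$u^2F[H]\ge u^2F[P]-4\eta J[P]+\big(P(u+R)-\eta\big)_+\int_0^Rk\,(H-P)_+dk. \tag{16}$$

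Indeed, $H\ge(P-\eta)_++(H-P)_+$, and replacing $P$ by $(P-\eta)_+$ lowers $P(k)P(p)$ by at most $\eta[P(k)+P(p)]$. Finally,

$$I[P]=1\quad\Longrightarrow\quad u^2F[P]\ge\tfrac18\quad\text{for }u\le\tfrac32. \tag{17}$$

To see this, keep only $k\ge1$ and $\mu\ge3/4$, where $p\le k$. The angular weight of this region is $37/128$, and $\int_1^\infty kP^2dk\ge1/2$.

We now construct the self-similar solutions. Let $\mathcal U_x[n](u)$ be the solution of Eq. (12) with $a=0$ and kernel $n(t^{x/2})$, evaluated at $t^{x/2}=u$. Set $\mathcal U_0[n]=1/n$. The scale-free equations reduce to

$$P=\mathcal TP,\qquad \mathcal T_{x,\Gamma}P\equiv1-\mathcal U_x\big[1+\Gamma F[P]\big].$$

The map $\mathcal T$ increases with $P$ and with $\Gamma$, and it commutes with dilations. We may therefore normalize $I[P]=1$. Equations (13) and (15) then give

$$\mathcal TP\le\frac{\bar m}{1+\bar m},\qquad \bar m(u)=\Gamma\int_0^1F[P](uv^{x/2})\,dv\le\frac A{u^2},\qquad A=\frac{2\Gamma}{1-x}. \tag{18}$$

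Hence $I[\mathcal TP]\le\Gamma/(1-x)$.

For a bound in the other direction, note that the kernel $t^{-x}$ has the exact solution $\psi=S(x)t^x$. This also gives the MSD stated in (I). Equation (17) and the comparison rule imply $1-\mathcal TP\le18S(x)/\Gamma$ for $u\le3/2$. Hence $I[\mathcal TP]>1$ if $\Gamma\ge400S(x)$. Since $I[\mathcal TP]$ increases continuously and strictly with $\Gamma$, there is a unique

$$\Gamma[P]\in[1-x,\,400S(x)]$$

for which $I[\mathcal TP]=1$. For this value, $A$ is bounded by an absolute constant.

The squares of normalized profiles form a closed convex subset of $L^1(u\,du)$, and $P^2\mapsto(\mathcal T_{x,\Gamma[P]}P)^2$ maps this set into itself. The image is relatively compact, by Eq. (18) and Helly's theorem. The map is also continuous. Indeed, convergence of $P^2$ implies convergence of $P$ in $L^2(u\,du)$, and hence uniform convergence of $u^2F[P]$, by Eq. (14). By Eq. (17), the ratio of the kernels then tends uniformly to one, and the comparison rule and Eq. (18) apply. Schauder's theorem now provides a solution for every $x$.

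Every normalized solution is strictly positive and has finite $J$. Positivity follows by iterating $F[P](3u/2)\ge cP(u)^2$ and $P\ge\Gamma F/(1+\Gamma F)$, starting from Eq. (17). For the tail, one of $k,p$ is at least $u/2$, so

$$P(k)P(p)\le P(u/2)^{1/2}\big[P(k)^{3/2}+P(p)^{3/2}\big].$$

With $P\le A/u^2$ and Eq. (14), this gives $F[P]\le Cu^{-3}$. Equation (18) then gives $P\le Cu^{-b}$ for any $2<b\le3$ with $bx<2$. These bounds are uniform for $x\le1/2$, where we may take $b=3$.

For any strictly positive profile with finite $J$, the functions $n=1+\Gamma F[P]$ and $\psi=\mathcal U_x[n]$ satisfy

$$n\asymp1+u^{-2},\quad n(u/\lambda)\le\lambda^Cn(u),\quad \psi\asymp\min(1,u^2),\quad 0\le u\psi'\le C\psi . \tag{19}$$

The first three relations follow from Eqs. (13), (15) and (17). The last follows from the second by the comparison rule.

The comparison of different couplings rests on one estimate.

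**(A)** *Let $P$ be a strictly positive profile with finite $J$, let $n=1+\Gamma F[P]$, and fix $R$. There is a $C_0$ such that, for small $\eta>0$ and any $H$ with $(P-2\eta)_+\le H\le1$,*

$$1+\Gamma'F[H]\ge(1-\eta/2)\,n \tag{20}$$

*holds in each of the following cases:*

1. $\Gamma'\ge(1+C_0\eta)\Gamma$;
2. $\Gamma'\ge(1-\eta/2)\Gamma$ *and* $\gamma\equiv\int_0^Rk(H-P)_+dk\ge C_0\eta$.

It suffices to take $\Gamma'$ at its lower bound, so that $\Gamma'\le2\Gamma$. By Eq. (16), the difference of the two sides of Eq. (20) is at least

$$\frac\eta2+\big[\Gamma'-(1-\eta/2)\Gamma\big]F[P]+\frac{\Gamma'}{u^2}\Big[\big(P(u+R)-2\eta\big)_+\gamma-8\eta J\Big].$$

For $u^2\ge32\Gamma J$, the term $\eta/2$ compensates the negative contribution. For smaller $u$, both $u^2F[P]$ and $P(u+R)$ are bounded below. The second term (case 1) or the term with $\gamma$ (case 2) then compensates it, if $C_0$ is large. This proves (A). The constants are uniform over normalized solutions with $x\le1/2$.

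We apply (A) to the function

$$G=\big(1-(1+\eta)\,\mathcal U_x[n]\big)_+\ge\mathcal T_{x,\Gamma}P-\eta .$$

It has compact support, and $1-G\asymp\min(1,u^2)$. We call $G$ a *seed* for $(x,\Gamma')$ if Eq. (20) holds with $H=G$.

**(B)** *If there is a seed for $(x,\Gamma')$, every solution with exponent $x$ has a coupling smaller than $\Gamma'$.*

Since $(1+\eta)(1-\eta/2)>1$, Eqs. (19) and (20) give $1+\Gamma'F[G]\ge n(\cdot/\lambda)/(1+\eta)$ for some $\lambda>1$. Hence $\mathcal T_{x,\Gamma'}G\ge G(\cdot/\lambda)$: each iteration widens the seed. A solution $P'$ obeys $1-P'\le Cu^2$, so it lies above $G(\Lambda\,\cdot)$ for large $\Lambda$. If its coupling were at least $\Gamma'$, iteration would give $P'\ge G(\Lambda\lambda^{-j}\cdot)\to1$, which is impossible. This proves (B).

By case 1 of (A), a solution at $\Gamma$ provides a seed at every larger coupling. By (B), the coupling $\Gamma(x)$ is therefore unique. Case 2, with $\eta$ a small multiple of the gain, yields a further consequence.

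**(C)** *Let $P$ be a strictly positive profile with finite $J$. If $\mathcal T_{x,\Gamma}P\ge P$ and $\gamma=\int_0^Rk(\mathcal T_{x,\Gamma}P-P)\,dk>0$, then $\Gamma(x)\le(1-c\gamma)\Gamma$, with $c$ independent of $x$.*

Uniqueness of the profile follows from (C). Two distinct normalized solutions $P_1,P_2$ must cross, so $P=\max(P_1,P_2)$ differs from both. By Eq. (16) with $\eta=0$, the ratio of the kernel of $P$ to that of $P_i$ exceeds a constant larger than one on each bounded interval. Thus $\mathcal TP>P$ everywhere, and (C) gives the contradiction $\Gamma(x)<\Gamma(x)$.

The bound on $\Gamma_c$ follows from the trial profile $P=e^{-u^2}$. Expanding $e^{2uk\mu}$ in Eq. (6) produces a series with positive terms, and

$$4u^2F[P]\ge e^{-u^2}\big(1+\tfrac35u^2+\tfrac17u^4\big)>e^{-u^2}\big(1+\tfrac12u^2+\tfrac1{12}u^4\big)\ge\frac{u^2P}{1-P}.$$

Hence $\Gamma_c<4$ by (C). The range of $\Gamma[P]$ found above shows that $\Gamma_c\ge1$ and that $\Gamma(x)\to0$ as $x\to1$.

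To see how $\Gamma$ depends on $x$, write the subordinator as the sum of its jumps [15]:

$$\mathcal U_x[n](u)=\int_0^\infty\Pr\Big\{\Big(\sum_iu_i^{2/x}\Big)^{x/2}\le u\Big\}\,d\vartheta .$$

Here the $u_i$ are Poisson points, with mean number $\vartheta n(u)$ above $u$. For $x=0$ the norm becomes the maximum. When finite, the norm increases strictly with $x$. Thus $\mathcal T_{x',\Gamma(x)}P_x\ge P_x$ for $x'>x$, and the two functions differ. By (C), $\Gamma(x')<\Gamma(x)$.

For continuity, let $x_j\to x>0$. By Eq. (18), a subsequence of the normalized profiles and their couplings converges. Dominated convergence in the Laplace transform of Eq. (12) shows that the limit is a solution with exponent $x$. Uniqueness then gives $\Gamma(x_j)\to\Gamma(x)$. Continuity at $x=0$ will follow from Eq. (7).

We next examine the critical profile $f=1-1/n$, where $n=1+\Gamma_cF[f]$. The function $u^2F[f]$ is the three-dimensional convolution of $f(|\mathbf k|)$ with $3k_z^2f(k)/(4\pi k^3)$, evaluated on the $z$ axis. The first factor is Lipschitz, by Eq. (19), and the second has an integrable gradient. Hence $f\in C^2(0,\infty)$. Taking $\eta=0$, $H=f(\cdot/\lambda)$ and $\lambda\downarrow1$ in Eq. (16) gives, for large $R$,

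$$-u^3\partial_uF[f]\ge f(u+R)\int_0^Rk\,h(k)\,dk>0.$$

So $h>0$. It vanishes at zero and at infinity, by Eqs. (19) and (15), and therefore has a maximum.

We can now prove Eq. (7). The upper bound in Eq. (13) gives

$$\mathcal T_{x,\Gamma_c}f-f\ge\frac1{n(u)}\Big(1-\frac{n(u)}{n(2^{-x/2}u)}\Big)^2\ge cx^2\qquad\text{for }\tfrac12\le u\le1.$$

By (C), $\epsilon\ge cx^2$. For the converse, let $x\le1/2$, $n=1+\Gamma(x)F[P_x]$ and $\psi=1-P_x$. Equations (12), (15) and (19), together with $n\psi\le1$, give

$$\begin{aligned}0\le1-n(u)\psi(u)&=\int_0^1\big[n(u(1-v)^{x/2})-n(u)\big]\,d_v\psi(uv^{x/2})\\&\le Cx\int_0^1\big[(1-v)^{-x}-1\big]\frac{dv}v\le Cx^2 .\end{aligned} \tag{21}$$

Thus $\mathcal T_{0,\Gamma(x)}P_x\ge P_x-Cx^2$. For small $x$, case 1 of (A) with $\eta=Cx^2$ provides a seed for exponent zero at the coupling $(1+C'x^2)\Gamma(x)$. By (B), $\epsilon\le C'x^2$. For larger $x$ this bound is trivial after enlarging $C'$. The proof of (I) is complete.

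To prove (II), we slide the critical profile against $P_x$. Take $\epsilon$ small, $\eta=4\epsilon$, $n=1/(1-f)$ and $G_\epsilon=(1-(1+\eta)/n)_+$. Let $\ell$ be the smallest number such that $H(u)\equiv P_x(u/\ell)\ge G_\epsilon(u)$ for all $u$. Suppose that $\int_0^Ru(H-f)_+du\ge C_0\eta$. Case 2 of (A) then gives

$$1+\Gamma(x)F[H]\ge n(\cdot/\lambda)/(1+\eta)\qquad\text{for some }\lambda>1.$$

By Eq. (13), $H\ge G_\epsilon(\cdot/\lambda)$, which contradicts the minimality of $\ell$. Since also $H\ge f-\eta$, we conclude that

$$\int_0^Ru\,|H-f|\,du\le C_R\,\epsilon. \tag{22}$$

In particular, $\ell$ stays bounded away from zero and infinity, so $H\le Cu^{-3}$ uniformly.

Put $e=|H-f|$ and $d=\sup e$. Subtracting the equation for $f$ from Eq. (21) gives

$$e(u)\le C\epsilon+\frac C{1+u^2}\int dk\,k\,\big\langle e(k)H(p)+f(k)e(p)\big\rangle .$$

The part of $e$ on $(0,R)$ contributes at most $C_R\epsilon$, by Eqs. (14) and (22). The remaining part contributes at most $Cd/R$. For $u\le R/2$ this is because the other wave number exceeds $R/2$, and for $u>R/2$ it is because of the prefactor. Choosing $R$ large gives $d\le C\epsilon$, which proves (II).

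We turn to finite wells. Here $q^2m_q\le\int kw\,dk\le\Gamma/2$, and Eq. (12) gives $0\le\dot\psi_q\le q^2$. Two kernels $m_1,m_2$ produce solutions with $\psi_2-\psi_1=d\psi_1*d\psi_2*(m_1-m_2)$. In the supremum norm over $q$, one iteration of Eqs. (1) and (2) therefore bounds the difference of outputs by $\Gamma$ times the time integral of the difference of inputs. So the iteration started from $\Phi=0$ converges to the unique solution that is nonincreasing in time with values in $[0,1]$.

We first bound this solution from above, for $\Gamma=\Gamma(x)<\Gamma_c$. Put $y=x_-$, so that $\Gamma(y)>\Gamma$. Take the normalized $P=P_y$, and define

$$n=1+\Gamma(y)F[P],\qquad H=\min(P+3\eta,\;C_1u^{-2}),\qquad C_1=\frac{4\Gamma(y)}{1-y}.$$

Since $H\le P+\min(3\eta,C_1u^{-2})$, Eq. (14) gives $u^2F[H]\le u^2F[P]+\eta(12J+6C_1)$. Treating large and bounded $u$ separately, as in (A), we can fix $\eta$ so small that

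$$1+\Gamma F[H]\le(1+\eta)n,\qquad \Gamma u^2F[H]\le3\Gamma(y).$$

Set $u=\alpha qt^{y/2}$. We show that the bound $\Phi_q(t)\le H(u)$ for $t\ge t_1$ is preserved by the iteration, if first $t_1\ge1$ is chosen large and then $\alpha$ small. Assume it for the input, and let $B=1+\Gamma t_1/2$. Since $w\le\Gamma$, Eq. (13) shows that the output satisfies

$$\Phi_q(t)\le\frac B{q^2t}+\frac{3\Gamma(y)}{(1-y)u^2}\le\frac{C_1}{u^2}$$

once $B\alpha^2\le\Gamma(y)$. This suffices for $u^2\ge C_1/\eta$.

For smaller $u$, let $\psi^*(t)=1-P(u)$ and use the test function $\chi=[\psi^*(t)-\psi^*(1)]_+/(1+2\eta)$. By Eq. (19), $\dot\psi^*\le Cq^2\alpha^2$ for $t\ge1$. Hence

$$\mathcal L\chi\le\frac{1+\eta+CB\alpha^2}{1+2\eta}\le1$$

for small $\alpha$. The comparison rule gives $\Phi_q(t)\le P(u)+2\eta+Cu^2t^{-y}$. The last term is at most $\eta$ when $u^2\le C_1/\eta$ and $t_1$ is large. The bound is thus preserved, and it holds for the solution, with constants independent of $N$.

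It follows that $Y(t)\equiv1+\int_0^t\sup_q(q^2m_q)\,ds\le Ct^{1-y}$ for $t\ge1$. Equation (3) has the form (12) for $\delta r^2/6$, so Eq. (13) gives

$$\frac{6t}{Y(t)}\le\delta r^2(t)\le\frac6{m^{(0)}(t)},\qquad \Phi_q(t)\le\frac{Y(t)}{q^2t}.$$

This proves the lower bound on the MSD. For long times we use $w\le\Gamma Nk$ and the Cauchy–Schwarz inequality:

$$\dot Y\le3\Gamma N\int k^2\Phi_k^2\,dk\le4\Gamma N(Y/t)^{3/2}.$$

Integration gives $Y(\infty)^{-1/2}\ge Y(T)^{-1/2}-4\Gamma NT^{-1/2}$. With $T$ a large multiple of $N^{2/y}$, we find $Y(\infty)\le4Y(T)\le CN^{2/y-2}$. So the system is a liquid. Since $1/D=1+\int_0^\infty m^{(0)}dt\le Y(\infty)$, the lower bound on $D$ follows.

For the opposite bounds, the cutoffs must be included in Eq. (20). Suppose that Eq. (20) holds at a coupling $\Gamma'$ smaller than that of the well, for an $H$ that vanishes beyond $u_*$. Then there is an $L$, independent of $N$, such that for $L\le\ell\le N/L$

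$$\Phi_k(t)\ge H(k\ell)\ \text{ for all }k\quad\Longrightarrow\quad1+m_q(t)\ge(1-3\eta/4)\,n(q\ell). \tag{23}$$

Indeed, $w\ge\Gamma'$ on an interval $L_0/N\le k\le1/L_0$. Larger $k$ do not contribute if $\ell\ge u_*L_0$. Omitting smaller $k$ costs at most $\Gamma'(L_0\ell/N)^2/(2q^2\ell^2)$, which is below $\eta\,n(q\ell)/4$ for large $L$.

Now take $x<y<x_+$ and a seed $G$ for $(y,\Gamma')$, where $\Gamma(y)<\Gamma'<\Gamma$. Put $\kappa=1+\eta$ and $\rho=\kappa(1-3\eta/4)>1$. We claim that, for small $t_0$,

$$\Phi_q(t)\ge G(q\ell_0(t)),\qquad \ell_0(t)=L\max(1,t/t_0)^{y/2}, \tag{24}$$

as long as $\ell_0(t)\le N/L$.

Assume this up to a time $T$. Let $\nu(t)=n(qL(t/t_0)^{y/2})$, and let $\psi^*$ solve $\nu*d\psi^*=1$. By Eq. (23), $1+m_q\ge(\rho/\kappa)\nu$ on $[t_0,T]$. By Eq. (19), for $t\ge2t_0$ the time lags below $t_0$ contribute to $\nu*d\psi^*$ at most

$$C\,\frac{t_0\,\nu(t_0)}{t\,\nu(t)}\le C(t_0/t)^{1-y}.$$

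Fix $1<\rho'<\rho$ and then a large $Z$. The test function

$$\chi=(\kappa/\rho')\psi^*+q^2\min(t,Zt_0)$$

satisfies $\mathcal L\chi\ge1$ up to $T$. Its second term ensures this before $Zt_0$, and its first term afterwards. With $\dot\psi_q\le q^2$, we obtain

$$\psi_q(t)\le(\kappa/\rho')\,\mathcal U_y[n](q\ell_0(t))+2q^2Zt_0\qquad\text{for }t\le T+Zt_0 .$$

On the support of $G$ we have $\mathcal U_y[n](q\ell_0)\ge cq^2L^2$. For small $t_0$, the right side is therefore at most $\kappa\,\mathcal U_y[n](q\ell_0)$ there. This extends Eq. (24) by the fixed step $Zt_0$, and induction from $T=0$ proves the claim.

Letting $q\to0$ in Eq. (23) now gives $m^{(0)}\ge ct^{-y}$ for $1\le t\le cN^{2/y}$. The upper bounds in Eq. (10) follow for large $N$. For bounded $N$ they follow from $\delta r^2\le6t$.

If $\Gamma>\Gamma_c$, we use instead a seed for $(0,\Gamma')$ with $\Gamma_c<\Gamma'<\Gamma$, and set $\ell_0=L$. Equations (13) and (23) give $\psi_q\le\kappa/[\rho\,n(qL)]$ up to $T$, and the same induction applies. Thus $\Phi_q(t)\ge G(qL)$ for all times when $N\ge L^2$, and the system is a glass.

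It remains to prove Eq. (11). Return to $n=1/(1-f)$ and $\eta=4\epsilon$. Define $\ell(t)$ as the smallest number with $\Phi_q(t)\ge G_\epsilon(q\ell)$ for all $q$. It is nondecreasing. The bounds just proved give $ct^{x_-/2}\le\ell(t)\le C\ell_0(t)$, so $L\le\ell(t)\le N/L$ in the stated time window if $t_*$ is large. We repeat the argument for Eq. (22), taking for $H$ the function $\Phi_{u/\ell(t)}(t)$, cut off beyond both $R$ and the support of $G_\epsilon$. Equation (23), with $\Gamma'=(1-2\epsilon)\Gamma_c$, again contradicts minimality unless the first bound in Eq. (11) holds.

For the second bound, Eq. (16) and the same cutoff estimate give $1+m_q(s)\ge(1-C\epsilon)\,n(q\ell(s))$ at $s=t$ and $s=t/2$. By the first bound, there is a $u=q\ell(t)\in[\frac12,1]$ with $\psi_q(t)\ge(1-C\epsilon)/n(u)$. At this $q$, Eq. (13) forces

$$1+m_q(t/2)\le(1+C\sqrt\epsilon)\,[1+m_q(t)]\le(1+C'\sqrt\epsilon)\,n(u).$$

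Hence $n(q\ell(t/2))\le(1+C\sqrt\epsilon)\,n(q\ell(t))$. Since $n'<0$ is continuous, this completes the proof of (III).

These results show that $A_4$ is not the limit of what a short-ranged attraction can produce in MCT. A logarithmic well, tuned only in slope and strength, gives a singularity of infinite order. The number of subdiffusive decades is of order $\epsilon^{-1/2}\log N$, and the MSD grows by a factor $N^{2+o(1)}$ across them. The diffusivity obeys $\lim_{N\to\infty}\ln(1/D)/\ln N=2/x-2$, which diverges as $\epsilon^{-1/2}$. The corresponding Vogel–Fulcher exponent at $A_4$ is $1/4$ [10]. Logarithmic correlators, a power-law MSD and a wave vector of purely logarithmic decay, all seen together in Ref. [4], here have a single origin: the fixed form factor $f$ is evaluated at a slowly growing length.

The theorems concern the short-range MCT equations, and make no claim about the dense Newtonian mixture of Ref. [4] or about corrections to MCT. Infinite order and the pointwise law (9) belong to the scale-free limit, while finite wells obey Eqs. (10) and (11). A simulation of the well (4) could test the prediction of Eq. (9) that the slope of $\Phi_q$ against $\ln t$ equals $\frac x2\,q\partial_qf_q$, with $x$ measured independently from the MSD.

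---

[1] L. Fabbian, W. Götze, F. Sciortino, P. Tartaglia and F. Thiery, Phys. Rev. E **59**, R1347 (1999).

[2] J. Bergenholtz and M. Fuchs, Phys. Rev. E **59**, 5706 (1999). The short-range limit is taken there for a Yukawa well.

[3] K. Dawson *et al.*, Phys. Rev. E **63**, 011401 (2001).

[4] F. Sciortino, P. Tartaglia and E. Zaccarelli, Phys. Rev. Lett. **91**, 268301 (2003); cond-mat/0304192.

[5] W. Götze and M. Sperl, Phys. Rev. E **66**, 011405 (2002).

[6] M. Sperl, Phys. Rev. E **68**, 031405 (2003).

[7] W. Götze and M. Sperl, cond-mat/0211088.

[8] N. Gnan, G. Das, M. Sperl, F. Sciortino and E. Zaccarelli, Phys. Rev. Lett. **113**, 258302 (2014).

[9] C. Luo and L. M. C. Janssen, arXiv:2105.06417.

[10] W. Götze and L. Sjögren, J. Phys.: Condens. Matter **1**, 4203 (1989); S. Flach, W. Götze and L. Sjögren, Z. Phys. B **87**, 29 (1992); M. Sperl, cond-mat/0310772.

[11] Y. V. Fyodorov and J.-P. Bouchaud, arXiv:0711.4006, and references therein. For rigorous results at weak disorder, see S. Armstrong, A. Bou-Rabee and T. Kuusi, arXiv:2610.12335.

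[12] W. Götze and L. Sjögren, J. Math. Anal. Appl. **195**, 230 (1995).

[13] P. C. Fife and J. B. McLeod, Arch. Rational Mech. Anal. **65**, 335 (1977).

[14] J. Bertoin, *Lévy Processes* (Cambridge University Press, 1996), Chap. III.

[15] Comparing a sum with its largest term on a logarithmic scale is also central to A. Auffinger and D. Cable, *Pemantle's min-plus binary tree*, arXiv preprint (2017).
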